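\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dee}{\mathrm{d}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The Ramadanov conjecture for domains of revolution]{The Ramadanov conjecture for strictly pseudoconvex \\ domains of revolution in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ramadanov conjecture predicts that a smooth bounded strictly pseudoconvex domain in $\C^n$ whose Bergman kernel has no logarithmic singularity has spherical boundary. It is known for $n=2$ and open for $n\geq 3$. We prove it in every dimension for all domains invariant under $\mathrm{U}(n-1)$, with no assumption of analyticity, of closeness to the ball, or on the topology. We also prove it for every real analytic boundary which is isotropic at a single point. Both results rest on a classification of the weights on a planar domain whose Bergman kernel has no log term: for a weight vanishing to order $p$ on the boundary, this happens exactly when its Taylor series at the boundary points have Hermitian rank $p+1$.
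\end{abstract}
\subjclass[2020]{Primary 32A25, 32T15; Secondary 32V15, 30C40}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$, $n>1$, be a smooth bounded strictly pseudoconvex domain, and let $\rho$ be a defining function which is positive in $\Omega$. By a theorem of Fefferman \cite{Fefferman1974} (see also \cite{BS1976}), the Bergman kernel of $\Omega$, restricted to the diagonal, has the form
\begin{equation}\label{eqn:Fefferman}
K=\frac{\phi}{\rho^{n+1}}+\psi\log\rho,\qquad \phi,\psi\in C^\infty(\overline\Omega).
\end{equation}
The Taylor series of $\psi$ at a boundary point depends only on the germ of $\partial\Omega$ there, and its vanishing is preserved by local biholomorphisms. In particular $\psi=O(\rho^\infty)$ whenever $\partial\Omega$ is \emph{spherical}, that is, locally CR equivalent to the unit sphere. The converse is the conjecture of Ramadanov \cite{Ramadanov1981}.

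For $n=2$ the conjecture holds for local reasons, by work of Burns and Graham \cite{Graham1987} and of Boutet de Monvel \cite{BdM1988}. In that dimension attention has therefore turned to the weaker condition $\psi|_{\partial\Omega}=0$. This condition was shown to force sphericity for Reinhardt domains in \cite{BC1983,Nakazawa1994} and for boundaries with transverse symmetry in \cite{Ebenfelt2018}. Curry and Ebenfelt then treated boundaries with an arbitrary infinitesimal symmetry \cite{CE1} or an approximate one \cite{CE2}; see also \cite{GKLS} for real ellipsoids.

For $n\geq 3$ the local statement is false, even in the presence of many symmetries. Engli\v{s} and Zhang \cite{EZ2010} found nonspherical circle bundles over compact Hermitian symmetric spaces with $\psi=O(\rho^\infty)$, and Ebenfelt, Xiao and Xu \cite{EXX1,EXX2} have given many further examples. The conjecture for domains in $\C^n$ remains open. Apart from work on special model domains \cite{Lee}, the positive results of which we are aware are perturbative. They include Hirachi's theorem on ellipsoids near the ball \cite{Hirachi1993} and his announced theorem for all domains near the ball (see \cite[Section 2]{CE1}); for the Szeg\H{o} kernel, see \cite{LuTian2004}.

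We prove the conjecture in all dimensions for a class of domains depending on an arbitrary planar domain and a function on it. Write points of $\C^n=\C\times\C^{n-1}$ as $(z,w)$. We call $\Omega$ a \emph{domain of revolution} if it is invariant under $(z,w)\mapsto(z,Uw)$ for all $U\in\mathrm{U}(n-1)$. For a bounded domain $\Sigma\subset\C$ we write the Poincar\'e metric as $\lambda_\Sigma^{-2}|\dee z|^2$, normalized so that $\lambda_\Sigma=1-|z|^2$ on the unit disc.

\begin{theorem}\label{thm:revolution}
Let $\Omega\subset\C^n$, $n\geq 3$, be a smooth bounded strictly pseudoconvex domain of revolution. If $\psi=O(\rho^\infty)$, then $\partial\Omega$ is spherical. More precisely,
\[
\Omega=\{(z,w): z\in\Sigma,\ |w|^2<e^{v(z)}\lambda_\Sigma(z)\}
\]
for a smooth bounded domain $\Sigma\subset\C$ and a harmonic function $v$ on $\Sigma$. If $\Omega$ is also simply connected, then it is biholomorphic to the unit ball.
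\end{theorem}

The decisive step takes place at the boundary points on the axis $\{w=0\}$. For real analytic boundaries one such point is enough, and no global symmetry is needed. We say that a strictly pseudoconvex hypersurface $M$ is \emph{isotropic} at $o\in M$ if the germs of CR automorphisms fixing $o$ act transitively on the real directions in the complex tangent space at $o$.

\begin{theorem}\label{thm:isotropic}
Let $M\subset\C^n$, $n\geq 3$, be a connected real analytic strictly pseudoconvex hypersurface which is isotropic at a point $o$. If $\psi$ vanishes to infinite order at $o$, then $M$ is spherical.
\end{theorem}

\begin{remark}
Transitivity cannot be weakened to irreducibility in Theorem \ref{thm:isotropic}, as the examples of \cite{EZ2010} over Grassmannians show. Nor can Theorem \ref{thm:revolution} be proved by a local argument away from the axis. Indeed, for $n\geq3$ the hypersurface $|z|^2+|w|^4=1$ is strictly pseudoconvex, nonspherical and free of log terms where $w\neq0$; cf.\ \cite{EXX2}.
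\end{remark}

Both theorems are derived from a result in one complex variable. The \emph{rank} of a formal power series $F\in\C[[z,\zeta]]$ is the least number of terms in a representation $F=\sum f_i(z)g_i(\zeta)$, and is $\infty$ if no finite representation exists. Equivalently, it is the rank of the matrix of coefficients of $F$. The rank of a smooth function at $z_0\in\C$ is the rank of its Taylor series in $z-z_0$ and $\bar z-\bar z_0$.

Let $\Sigma\subset\C$ be a smooth bounded domain with positive defining function $u$, and let $p\geq0$ be an integer. A \emph{weight of order $p$} is a function $W=u^pe^f$ with $f\in C^\infty(\overline\Sigma,\R)$. The Bergman kernel of $L^2(\Sigma,W\dee A)$ is then given on the diagonal by
\begin{equation}\label{eqn:weighted}
K_W=\frac{\phi_W}{u^{p+2}}+\psi_W\log u,\qquad \phi_W,\psi_W\in C^\infty(\overline\Sigma);
\end{equation}
see \cite{Englis2008}.

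\begin{theorem}\label{thm:planar}
Let $W$ be a weight of order $p$ on $\Sigma$, and let $z_0\in\partial\Sigma$. Then $\psi_W$ vanishes to infinite order at $z_0$ if and only if $W$ has rank $p+1$ at $z_0$.
\end{theorem}

The proofs of the main theorems avoid computing the CR invariants that make up $\psi$, which become very complicated as $n$ grows. A domain of revolution has the form $\{|w|^2<h(z)\}$, and its Bergman kernel is assembled from the kernels of the weights $h^p$, $p\geq n-1$ (Section \ref{sec:revolution}). By Theorem \ref{thm:planar}, proved in Section \ref{sec:planar}, the absence of a log term gives $\rank h^p=p+1$ for these $p$. Sphericity corresponds to the value $p=1$, which is missing exactly when $n\geq3$.

In Section \ref{sec:powers} we recover the missing value from two consecutive powers of $h$. Finiteness of the ranks turns the Taylor series of $h$ into a regular function on a product of algebraic varieties, where a projective argument applies. This yields Theorem \ref{thm:isotropic}, and an example shows that a single power is not enough. In Section \ref{sec:continuation} we pass from the axis to the whole boundary by unique continuation, which proves Theorem \ref{thm:revolution}.

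\begin{remark}
The method needs a one dimensional axis. It does not settle the Ramadanov conjecture for general domains in $\C^n$. It also does not answer the question raised in \cite{CE1} of whether $\psi|_{\partial\Omega}=0$ characterizes the ball among topologically trivial domains in $\C^2$.
\end{remark}

\section{Domains of revolution and their Bergman kernels}\label{sec:revolution}

From now on $n\geq3$ and $q=n-1$. In this section $\Omega\subset\C\times\C^q$ is a smooth bounded strictly pseudoconvex domain of revolution.

\begin{lemma}\label{lem:profile}
There are a smooth bounded domain $\Sigma\subset\C$ and a positive defining function $h\in C^\infty(\overline\Sigma)$ for $\Sigma$ such that
\[
\Omega=\{(z,w): z\in\Sigma,\ |w|^2<h(z)\}.
\]
Moreover, $J:=|h_z|^2-hh_{z\bar z}$ is positive on $\overline\Sigma$.
\end{lemma}

\begin{proof}
Averaging gives an invariant defining function, positive in $\Omega$. It may be written $r(z,|w|^2)$ with $r(z,t)$ smooth. Let $(z,w)\in\partial\Omega$. Since $q\geq2$, there is a unit vector $e\in\C^q$ orthogonal to $w$. The vector $(0,e)$ is complex tangent to $\partial\Omega$, and the Levi form of $-r$ on it equals $-r_t$. Thus $r_t<0$ at every zero of $r$ with $t\geq0$.

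It follows that $r(z,\cdot)$ has at most one zero $h(z)$ in $[0,\infty)$, and that it has one exactly when $r(z,0)\geq0$. Put $\Sigma=\{z:r(z,0)>0\}$; this is the projection of $\Omega$, so it is connected. Where $r(z,0)=0$ we have $r_z(z,0)\neq0$. By the implicit function theorem, $\Sigma$ has smooth boundary and $h$ is a smooth defining function for it. In particular $J>0$ on $\partial\Sigma$.

Finally, at a boundary point with $w\neq0$, the Levi form of $\log|w|^2-\log h$ on the complex tangent vector $(1,h_zw/h)$ equals $J/h^2$. Hence $J>0$ in $\Sigma$.
\end{proof}

The same computation shows that every defining function $h$ with $J>0$ arises in this way. We equip $\Sigma$ with the complete metric $g|\dee z|^2$, and introduce its Laplacian and curvature, by setting
\[
g=-\partial_z\partial_{\bar z}\log h=\frac{J}{h^2},\qquad \Delta=g^{-1}\partial_z\partial_{\bar z},\qquad R=-\Delta\log g.
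\]
The Poincar\'e metric has $R=-2$. Let $\tau=\det(\partial_z^i\partial_{\bar z}^jh)_{0\leq i,j\leq2}$. The Desnanot--Jacobi identity for this determinant reads $JJ_{z\bar z}-|J_z|^2=h\tau$. Therefore
\begin{equation}\label{eqn:kappa}
\kappa:=R+2=-\Delta\log J=-\frac{h^3\tau}{J^3}.
\end{equation}

\begin{lemma}\label{lem:spherical}
If $\kappa=0$ on an open set $U\subset\Sigma$, then $\partial\Omega$ is spherical over $U$. If $\kappa=0$ on all of $\Sigma$, then the conclusions of Theorem \ref{thm:revolution} hold.
\end{lemma}

\begin{proof}
We may take $U$ simply connected. By Liouville's formula, $g=|f'|^2/(1-|f|^2)^2$ for a locally injective holomorphic map $f$ from $U$ to the unit disc. Then $\log h-\log(1-|f|^2)$ is harmonic, so $h=|a|^2(1-|f|^2)$ with $a$ holomorphic and nowhere zero. The local biholomorphism
\begin{equation}\label{eqn:map}
(z,w)\mapsto\bigl(f(z),\,w/a(z)\bigr)
\end{equation}
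sends the part of $\partial\Omega$ over $U$ into the unit sphere.

Now suppose $\kappa=0$ on $\Sigma$. The Chern--Moser tensor vanishes where $w\neq0$, hence everywhere by continuity, so $\partial\Omega$ is spherical \cite{CM1974}. By completeness $g=\lambda_\Sigma^{-2}$. Thus $h=J^{1/2}\lambda_\Sigma$, and $\log J$ is harmonic by \eqref{eqn:kappa}. If $\Omega$ is simply connected, then so is its retract $\Sigma$. We may then take $U=\Sigma$ and $f$ a Riemann map, and \eqref{eqn:map} is a biholomorphism onto the ball.
\end{proof}

Write $K_p$ for the kernel $K_W$ of the weight $W=h^p$, and $\psi_p$ for its log coefficient. The monomials $w^\alpha$ are orthogonal on the ball $|w|^2<h$, with squared norms $\pi^q\alpha!\,h^{|\alpha|+q}/(|\alpha|+q)!$. This gives the Forelli--Rudin formula (cf.\ \cite{Ligocka1989})
\begin{equation}\label{eqn:FR}
K(z,w)=\frac1{\pi^q}\sum_{p\geq q}\frac{p!}{(p-q)!}\,K_p(z)\,|w|^{2(p-q)},
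\end{equation}
where $K(z,w)$ denotes the diagonal value of the kernel at the point $(z,w)\in\Omega$. Take $\rho=h-|w|^2$ in \eqref{eqn:Fefferman}, and evaluate $K$ and $K_{w_1\bar w_1}$ at $w=0$. Comparing the coefficients of $\log h$, we obtain
\begin{equation}\label{eqn:modes}
\psi(z,0)\equiv\frac{q!}{\pi^q}\,\psi_q(z),\qquad
\psi_{w_1\bar w_1}(z,0)\equiv\frac{(q+1)!}{\pi^q}\,\psi_{q+1}(z)\quad \mathrm{mod}\ O(h^\infty).
\end{equation}

\section{The log term of a weighted Bergman kernel in the plane}\label{sec:planar}

The idea of obtaining the singularity of a Bergman kernel by inverting a Gram operator microlocally goes back to Kashiwara \cite{Kashiwara1977} and Boutet de Monvel \cite{BdM1988}. We use it in the form developed for weighted kernels by Engli\v{s} \cite{Englis2008}. The point of this section is that, in one variable, the log term is absent exactly when the inverse is a differential operator. The argument is reminiscent of the classical relation between terminating Laplace sequences and kernels of finite rank.

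\subsection{Reduction to the boundary}

After a conformal map, which extends smoothly to the closure, we may assume that $\Sigma$ is bounded by circles. Each circle has a collar with a holomorphic coordinate $z=x+iy$, where $x\in\R/2\pi\Z$ and $0\leq y<2\delta$. We arrange that $z_0=0$, and in the collars we now write the weighted measure as $W\dee x\,\dee y$. These steps change the Taylor series of $W$ by an invertible substitution $(z,\zeta)\mapsto(\chi(z),\bar\chi(\zeta))$ and by the unit factor $\chi'(z)\bar\chi'(\zeta)$. Neither affects its rank.

Let $\Pi$ be the Szeg\H{o} projection for the measure $\dee x$ on $\partial\Sigma$, and let $S_z$ be the Szeg\H{o} kernel at $z\in\Sigma$. Put $D=-i\partial_x$. Modulo smoothing operators, $\Pi$ is the projection onto the positive Fourier modes of each circle. Define the operator $T$ on boundary values of holomorphic functions by requiring that $(Tf_1,f_2)_{L^2(\partial\Sigma)}$ be the weighted inner product of $f_1$ and $f_2$. Then, modulo smoothing operators,
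\[
T=\Pi T_0\Pi,\qquad T_0=\int_0^\delta e^{-y|D|}\,W(\cdot,y)\,e^{-y|D|}\,\dee y .
\]

We recall the following facts from \cite{Englis2008}. The operator $T_0$ is a classical elliptic pseudodifferential operator of order $-p-1$. The positive operator $T$ is invertible on the smooth elements of the range of $\Pi$, and $T^{-1}=\Pi A\Pi$ modulo smoothing operators, where $A$ is a parametrix for $T_0$. The reproducing kernel of the weighted space at $z$ is $T^{-1}S_z$.

We need the full symbols at positive frequencies. For a smooth function $c(x)$, let $c(x+iy)$ denote the formal series $\sum_l c^{(l)}(x)(iy)^l/l!$. There are unique smooth functions $c_r$ and $a_j$ such that
\begin{equation}\label{eqn:expansions}
W\sim\sum_{r\geq p}c_r(x+iy)\,(2y)^r,\qquad A\sim\sum_{j\leq p+1}a_j(x)D^j .
\end{equation}
The first relation is an identity of Taylor series in $y$. The functions $c_p$ and $a_{p+1}$ have no zeros.

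\begin{lemma}\label{lem:symbols}
At positive frequencies,
\begin{equation}\label{eqn:T0}
T_0\sim\frac12\sum_{r\geq p}r!\,D^{-r-1}\circ c_r .
\end{equation}
The Taylor series in $y$ of the log coefficient is
\begin{equation}\label{eqn:psiW}
\psi_W\sim-\frac1{2\pi}\sum_{l\geq0}a_{-l-1}(x+iy)\,\frac{(-2y)^l}{l!}.
\end{equation}
\end{lemma}

\begin{proof}
Let a tilde denote Fourier coefficients in $x$. For $m,m'>0$, the coefficient of $e^{im'x}$ in $T_0e^{imx}$ is
\[
\int_0^\delta \widetilde W(m'-m,y)\,e^{-(m+m')y}\,\dee y .
\]
A term $O(y^N)$ in $W$ contributes an operator of order $-N-1$, so we may substitute the series \eqref{eqn:expansions}. The $k$-th Fourier coefficient of $c_r(x+iy)$ is the Taylor series of $\tilde c_r(k)e^{-ky}$. The $r$-th term therefore contributes
\[
\tilde c_r(m'-m)\int_0^\infty(2y)^re^{-2m'y}\,\dee y=\frac{r!}{2}\,(m')^{-r-1}\,\tilde c_r(m'-m),
\]
which proves \eqref{eqn:T0}.

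Next write $Ae^{imx}=a(x,m)e^{imx}$, so that $a(x,m)\sim\sum a_j(x)m^j$ as $m\to+\infty$. Modulo a smooth kernel, $S_z(x')=\frac1{2\pi}\sum_{m\geq1}e^{im(x'-\bar z)}$. Hence, modulo a function smooth up to the boundary,
\[
K_W(z)=\frac1{2\pi}\sum_{m\geq1}e^{-2my}\sum_{k>-m}\tilde a(k,m)\,e^{ikx}e^{-ky}.
\]
The coefficients $\tilde a(k,m)$ are $O(m^{p+1})$ and decrease rapidly in $k$. Replacing $e^{-ky}$ by its Taylor polynomial of degree $N-1$ therefore causes an error
\[
O\Bigl(y^N\sum_m m^{p+1}e^{-my}\Bigr)=O(y^{N-p-2}).
\]
After this replacement, dropping the restriction on $k$ changes the sum by a smooth function. Also, a remainder of order $-N$ in the expansion of $a$ contributes a function of class $C^{N-2}$. So the singular terms of $K_W$ are those of
\[
\frac1{2\pi}\sum_j a_j(x+iy)\sum_{m\geq1}m^je^{-2my}.
\]
For $j\geq0$ the inner sum is meromorphic at $y=0$. For $j=-l-1$ it equals $-\frac{(-2y)^l}{l!}\log y$ plus a smooth function. This proves \eqref{eqn:psiW}.
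\end{proof}

\subsection{Formal operators and their kernels}

Taking the Taylor series of the coefficients at $x=0$ sends $T_0$ and $A$ to mutually inverse elements $\hat T$ and $\hat A$ of the ring $\C[[x]]((D^{-1}))$ of formal pseudodifferential operators. Every element $P$ of this ring can be written uniquely as
\[
P=P_++\sum_{r\geq0}r!\,D^{-r-1}\circ b_r ,
\]
where $P_+$ is a differential operator and $b_r\in\C[[x]]$. We define
\[
k_P(z,\zeta)=\sum_{r\geq0}b_r(z)\,\bigl(i(\zeta-z)\bigr)^r\in\C[[z,\zeta]].
\]
Thus $P$ is a differential operator if and only if $k_P=0$. Let $\hat W(z,\zeta)$ be the Taylor series of $W$ at $0$, with $\zeta$ standing for $\bar z$. Since $2y=i(\bar z-z)$, formulas \eqref{eqn:expansions} and \eqref{eqn:T0} say that
\begin{equation}\label{eqn:kernelT}
k_{\hat T}=\tfrac12\hat W .
\end{equation}

\begin{lemma}\label{lem:action}
If $L=L(x,D)$ is a differential operator with coefficients in $\C[[x]]$, then $k_{LP}=L(\zeta,-i\partial_\zeta)\,k_P$.
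\end{lemma}

\begin{proof}
By linearity, composition and passage to formal limits, it suffices to treat $P=r!\,D^{-r-1}\circ b$ with $L=D$ or $L=x$. For $L=D$ both sides equal $r\,b(z)(i(\zeta-z))^{r-1}$. For $L=x$, the relation $[x,D]=i$ gives
\[
xP=r!\,D^{-r-1}\circ xb-i\,(r+1)!\,D^{-r-2}\circ b .
\]
Hence $k_{xP}=zk_P+(\zeta-z)k_P=\zeta k_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
The functions $z$ and $y$ are formal coordinates at $0$. So, by \eqref{eqn:psiW}, $\psi_W$ vanishes to infinite order at $0$ if and only if every $a_j$ with $j<0$ does. This is the condition that $\hat A$ be a differential operator.

Let $V\subset\C[[\zeta]]$ be the span of the coefficients of the powers of $z$ in $\hat W$, so that $\dim V=\rank\hat W$. The lowest order part of $\hat W$ is a nonzero multiple of $(\zeta-z)^p$. Hence for $0\leq j\leq p$ the coefficient of $z^j$ vanishes to order exactly $p-j$. In particular $\dim V\geq p+1$.

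Suppose that $\hat A$ is a differential operator. It has order $p+1$ and its leading coefficient is a unit, so its kernel in the space of formal power series has dimension $p+1$. Since $\hat A\hat T=1$, Lemma \ref{lem:action} and \eqref{eqn:kernelT} give $\hat A(\zeta,-i\partial_\zeta)\hat W=0$. Thus $\hat A$ annihilates $V$, and $\dim V=p+1$.

Conversely, suppose that $\dim V=p+1$. Then $V$ has a basis with vanishing orders $0,1,\dots,p$, and the Wronskian of this basis is a unit. So there is a monic differential operator $L$ of order $p+1$ annihilating $V$. By Lemma \ref{lem:action}, $L\hat T$ is a differential operator. It has order zero and its leading coefficient is a unit $b$, so $L\hat T=b$. Therefore $\hat A=b^{-1}L$ is a differential operator.
\end{proof}

\section{Power series whose powers have finite rank}\label{sec:powers}

\subsection{Descending to the first power}

If $H$ has rank $2$, then $H^p$ has rank $p+1$ by the binomial theorem. We prove a converse, beginning with the corresponding statement for projective curves. A subvariety of a projective space is \emph{nondegenerate} if it lies in no hyperplane. We write $\langle\xi,\eta\rangle$ for the pairing of homogeneous coordinates on $\PP^N$ and on its dual $\check\PP^N$.

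\begin{lemma}\label{lem:curves}
Let $C\subset\PP^N$ and $C'\subset\check\PP^N$ be nondegenerate irreducible algebraic curves, and let $p\geq1$. Suppose that every matrix $(\langle\xi_i,\eta_j\rangle^p)$ with $\xi_i\in C$ and $\eta_j\in C'$ has rank at most $p+1$. Then $N=1$.
\end{lemma}

\begin{proof}
Let $V$ be the space of sections of $\mathcal O(p)|_C$ spanned by the $\langle\,\cdot\,,\eta\rangle^p$ with $\eta\in C'$. Define $V'$ on $C'$ in the same way. By hypothesis both spaces have dimension at most $p+1$.

The Wronskian of a basis of $V$ is not identically zero. Hence all but finitely many points of $C$ are smooth points at which the vanishing orders of the nonzero elements of $V$ are $0,1,\dots,\dim V-1$. Call such points \emph{ordinary}. At an ordinary point no nonzero element of $V$ vanishes to order greater than $p$, and any two elements vanishing to order at least $p$ are proportional. The same applies to $C'$ and $V'$.

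Each $\eta\in C'$ defines a hyperplane which meets $C$ in a finite set. We may therefore choose an ordinary point $\xi\in C$ whose hyperplane $\xi^\perp$ meets $C'$ only at ordinary points. These intersections are transverse, since otherwise $\langle\xi,\cdot\,\rangle^p\in V'$ would vanish to order at least $2p>p$ at an ordinary point. So $\xi^\perp\cap C'$ consists of $\deg C'$ distinct points.

If $\eta$ and $\eta'$ are among these points, then $\langle\,\cdot\,,\eta\rangle^p$ and $\langle\,\cdot\,,\eta'\rangle^p$ both vanish to order at least $p$ at $\xi$, and are therefore proportional. Hence $\langle\,\cdot\,,\eta\rangle/\langle\,\cdot\,,\eta'\rangle$ is constant on $C$, and $\eta=\eta'$ because $C$ is nondegenerate. Thus $\deg C'=1$. Since $C'$ is nondegenerate, $N=1$.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $H\in\C[[z,\zeta]]$ and $p\geq1$. If $\rank H^p\leq p+1$ and $\rank H^{p+1}<\infty$, then $\rank H\leq2$.
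\end{proposition}

\begin{proof}
We may assume $H\neq0$. Write $H^p$ and $H^{p+1}$ as sums of products $f(z)g(\zeta)$, using the least possible number of terms. Let $\mathcal A\subset\C[[z]]$ and $\mathcal B\subset\C[[\zeta]]$ be the $\C$-algebras generated by the finitely many factors which occur. They are the coordinate rings of irreducible affine varieties. After inverting one nonzero element of each, we may assume that $\mathcal A\subset\C((z))$ and $\mathcal B\subset\C((\zeta))$ are the coordinate rings of smooth irreducible affine varieties $X$ and $Y$.

Multiplication embeds $\mathcal A\otimes_\C\mathcal B$ in $\C[[z,\zeta]][z^{-1},\zeta^{-1}]$. The series $H=H^{p+1}/H^p$ lies in the fraction field of $\mathcal A\otimes\mathcal B$, and it is integral over this ring because $H^p$ belongs to it. Since $X\times Y$ is smooth, the ring is integrally closed. Therefore
\[
H=\sum_{i=0}^Nf_i\otimes g_i
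\]
for some linearly independent $f_i\in\mathcal A$ and linearly independent $g_i\in\mathcal B$. Multiplying by a power of $z\zeta$ to clear the poles, we see that $\rank H=N+1$.

Suppose $N\geq1$. The closures of the images of $[f_0:\dots:f_N]$ in $\PP^N$ and of $[g_0:\dots:g_N]$ in $\check\PP^N$ are irreducible and nondegenerate. Taking general linear sections, we find nondegenerate irreducible curves $C$ and $C'$ inside them. The function $H^p$ on $X\times Y$ is a sum of at most $p+1$ products, so every matrix of its values has rank at most $p+1$. This condition passes to the closures of the images. Thus $C$ and $C'$ satisfy the hypothesis of Lemma \ref{lem:curves}, and $N=1$.
\end{proof}

\subsection{Flatness along the axis}

\begin{proposition}\label{prop:axis}
Let $\Omega$, $\Sigma$ and $h$ be as in Section \ref{sec:revolution}, and let $z_0\in\partial\Sigma$. If $\psi(z,0)$ and $\psi_{w_1\bar w_1}(z,0)$ vanish to infinite order at $z_0$, then so does $\kappa$.
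\end{proposition}

\begin{proof}
Let $H$ be the Taylor series of $h$ at $z_0$. By \eqref{eqn:modes} and Theorem \ref{thm:planar}, $\rank H^q=q+1$ and $\rank H^{q+1}=q+2$. Proposition \ref{prop:descent} gives $\rank H\leq2$. Hence the $3\times3$ matrix $(\partial_z^i\partial_\zeta^jH)$ is singular, which means that $\tau$ vanishes to infinite order at $z_0$. The result now follows from \eqref{eqn:kappa}, since $J(z_0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isotropic}]
The Chern--Moser tensor of $M$ is real analytic, so $M$ is spherical as soon as some open piece of it is. Suppose that no open piece is spherical. By the linearization theorem of Kruzhilin and Loboda \cite{KL1983}, there are holomorphic coordinates centred at $o$ in which $M$ is in Chern--Moser normal form,
\[
\mathrm{Im}\,z=|w|^2+F(w,\bar w,\mathrm{Re}\,z),\qquad F=O(|w|^4),
\]
and in which every automorphism fixing $o$ has the form $(z,w)\mapsto(z,Uw)$ with $U\in\mathrm U(q)$. By isotropy, $F$ depends on $w$ only through $|w|^2$.

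The Cayley transform commutes with $\mathrm U(q)$. After applying it, the germ of $M$ is invariant and agrees with the unit sphere to second order at $o=(1,0)$. It therefore has an invariant local defining function $r$ with positive definite real Hessian. Let $\tilde r$ be a regularized maximum of $r$ and $|z-1|^2+|w|^2-\epsilon^2$, where first $\epsilon$ and then the regularization parameter are chosen small. Then $\Omega=\{\tilde r<0\}$ is a smooth bounded strongly convex domain of revolution whose boundary coincides with $M$ near $o$.

By locality, the log coefficient of $\Omega$ vanishes to infinite order at $o$. By Proposition \ref{prop:axis}, $\kappa$ vanishes to infinite order at $z=1$. But $h$, and with it $\kappa$, is real analytic near this point. So $\kappa=0$ near $z=1$, and Lemma \ref{lem:spherical} provides a spherical open piece of $M$. This is a contradiction.
\end{proof}

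\subsection{An example: one power is not enough}

The second hypothesis of Proposition \ref{prop:axis} cannot be dropped in any dimension $n\geq3$. On the unit disc let
\[
h=(1-|z|^2)\Bigl(1+\frac{|z|^2}{q}\Bigr)^{1/q}.
\]
Then $g=(1-|z|^2)^{-2}-(q+|z|^2)^{-2}>0$. So $\Omega=\{|w|^2<h\}$ is strictly pseudoconvex, with real analytic boundary. A beta integral gives
\[
\int_{|z|<1}|z|^{2m}h^q\,\dee A=\frac{\pi\,(q+1)!}{q}\cdot\frac1{(m+1)\cdots(m+q)\,(m+q+2)}.
\]
The reciprocal is a polynomial in $m$. By \eqref{eqn:FR}, the restriction of the Bergman kernel of $\Omega$ to the axis is therefore a rational function of $|z|^2$, with no log term. On the other hand, $\log h-\log(1-|z|^2)$ is not harmonic. By Theorem \ref{thm:revolution}, proved below, $\psi\neq O(\rho^\infty)$, and so $\partial\Omega$ is not spherical.

\section{Unique continuation from the axis}\label{sec:continuation}

When the boundary is merely smooth, Proposition \ref{prop:axis} controls only the Taylor series of $\kappa$ along $\partial\Sigma$. To finish, we use the differential equation which the condition $\psi|_{\partial\Omega}=0$ imposes in the interior of $\Sigma$. We keep the notation of Section \ref{sec:revolution}.

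\subsection{The equation away from the axis}

We use the semiclassical expansion of the Bergman kernel for forms of top degree; see \cite[Proposition 1.5]{EXX1} and \cite{MM2007}. Suppose that $g=-\partial_z\partial_{\bar z}\log h$ defines a complete metric on a planar domain. Then, locally uniformly,
\begin{equation}\label{eqn:TYZ}
\frac{K_p\,h^p}{g}\sim\frac1\pi\sum_{j\geq0}\beta_j\,p^{1-j}\qquad(p\to\infty).
\end{equation}
Here $\beta_j$ is a universal linear combination of complete contractions of tensors $\nabla^{k_1}R\otimes\dots\otimes\nabla^{k_s}R$. By scaling, these have \emph{weight} $\sum(1+k_i/2)$ equal to $j$. The next lemma is the counterpart for \eqref{eqn:TYZ} of a computation of Lu and Tian \cite{LuTian2004}.

\begin{lemma}\label{lem:leading}
For $j\geq2$ we have $\beta_j=-\Delta^{j-1}R/(j+1)!$ modulo contractions with at least two factors.
\end{lemma}

\begin{proof}
Commuting covariant derivatives produces only terms with at least two factors. So the statement holds with some universal constant in front of $\Delta^{j-1}R$. To find the constant, take $h=\exp(-|z|^2-|z|^{2j+2})$ on $\C$. By rotational symmetry,
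\[
K_p(0)^{-1}=\pi\int_0^\infty e^{-p(s+s^{j+1})}\,\dee s=\frac\pi p\bigl(1-(j+1)!\,p^{-j}+O(p^{-2j})\bigr).
\]
Since $h(0)=g(0)=1$, this gives $\beta_j(0)=(j+1)!$. The curvature is $R=-(\partial_z\partial_{\bar z})^2|z|^{2j+2}+O(|z|^{2j})$. Hence the terms of $\beta_j$ with two or more factors vanish at $0$, while $\Delta^{j-1}R(0)=-((j+1)!)^2$.
\end{proof}

\begin{lemma}\label{lem:equation}
If $\psi=0$ on $\partial\Omega$, then on $\Sigma$ we have
\begin{equation}\label{eqn:PDE}
\Delta^{q+1}\kappa=\gamma+\sum_{b=0}^q\gamma_b\,\Delta^b\kappa+\mathcal N .
\end{equation}
Here $\gamma$ and the $\gamma_b$ are constants, and $\mathcal N$ is a linear combination of complete contractions of tensors $\nabla^{k_1}\kappa\otimes\dots\otimes\nabla^{k_s}\kappa$ with $s\geq2$ and $\sum k_i\leq2q$.
\end{lemma}

\begin{proof}
Fix $z\in\Sigma$ and put $t=|w|^2/h(z)$. By \eqref{eqn:FR} and \eqref{eqn:TYZ}, $K(z,w)$ is a positive multiple of a series $\sum_{p\geq q}\sigma_pt^{p-q}$ in which
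\[
\sigma_p\sim p(p-1)\cdots(p-q+1)\sum_{j\geq0}\beta_j(z)\,p^{1-j}.
\]
Thus $\sigma_p=(\text{a polynomial in }p)+c/p+O(p^{-2})$, where $c$ is $\beta_{q+2}(z)$ plus a fixed linear combination of the $\beta_j(z)$ with $j\leq q+1$. As $t\to1$, the series equals a polynomial in $(1-t)^{-1}$, plus $-c\log(1-t)$, plus a bounded function. Comparison with \eqref{eqn:Fefferman} shows that $c=0$.

By Lemma \ref{lem:leading}, the equation $c=0$ expresses $\Delta^{q+1}R$ as a combination of contractions of weight at most $q+2$. Each of these either has at least two factors or has weight at most $q+1$. In both cases it involves at most $2q$ derivatives in total.

Now substitute $R=\kappa-2$. A resulting term which is linear in $\kappa$ is a contraction of $\nabla^{2b}\kappa$ with $b\leq q$. By commuting derivatives, we can replace it by $\Delta^b\kappa$ plus contractions involving fewer derivatives. Induction on the number of derivatives gives \eqref{eqn:PDE}.
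\end{proof}

\subsection{A Carleman estimate}

The following is a two dimensional case of Mazzeo's estimate for asymptotically hyperbolic metrics \cite{Mazzeo1991}. We include the short proof. Norms and inner products are those of $L^2(\dee x\,\dee t)$ on $(\R/2\pi\Z)\times\R$, and $P=\partial_t^2+e^{-2t}\partial_x^2$.

\begin{lemma}\label{lem:Carleman}
Let $f$ be a smooth real function which vanishes for $t\leq0$. Suppose that $f$ and all its derivatives decay faster than every exponential as $t\to\infty$. Then for $\mu\geq1$,
\[
\|e^{\mu t}f\|^2+\|e^{\mu t}f_t\|^2+\|e^{\mu t}e^{-t}f_x\|^2\leq\frac{C}{\mu}\,\|e^{\mu t}Pf\|^2,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $F=e^{\mu t}f$, $S=P+\mu^2$ and $E=\|e^{\mu t}Pf\|^2$. Then $e^{\mu t}Pf=SF-2\mu F_t$. Integration by parts gives $(SF,F_t)=-\|e^{-t}F_x\|^2$, so
\[
E=\|SF\|^2+4\mu^2\|F_t\|^2+4\mu\|e^{-t}F_x\|^2 .
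\]
A second integration by parts gives
\[
\mu^2\|F\|^2=(SF,F)+\|F_t\|^2+\|e^{-t}F_x\|^2\leq\frac{\mu^2}2\|F\|^2+\frac E\mu .
\]
Thus $\mu^2\|F\|^2$, $\|F_t\|^2$ and $\|e^{-t}F_x\|^2$ are each at most $2E/\mu$. The lemma follows, since $e^{\mu t}f_t=F_t-\mu F$.
\end{proof}

\begin{proposition}\label{prop:continuation}
Suppose that $\psi=0$ on $\partial\Omega$, and that $\kappa$ vanishes to infinite order along one component of $\partial\Sigma$. Then $\kappa=0$ on $\Sigma$.
\end{proposition}

\begin{proof}
Choose a holomorphic collar coordinate $x+iy$ along this component, as in Section \ref{sec:planar}. The metric is $y^{-2}(\dee x^2+\dee y^2)$ times a positive function which is smooth up to $y=0$. Let $X_1=y\partial_y$ and $X_2=y\partial_x$. Let $\mathcal D^k$ be the span of the operators $X^\alpha=X_1^{\alpha_1}X_2^{\alpha_2}$, $|\alpha|\leq k$, over the functions smooth up to $y=0$. Then $\Delta\in\mathcal D^2$ and $[\mathcal D^k,\mathcal D^l]\subset\mathcal D^{k+l-1}$. The components of $\nabla^k\kappa$ in the orthonormal frame proportional to $(X_1,X_2)$ lie in $\mathcal D^k\kappa$.

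All covariant derivatives of $\kappa$ tend to zero as $y\to0$, so $\gamma=0$ in \eqref{eqn:PDE}. Each term of $\mathcal N$ has a factor $\nabla^k\kappa$ with $k\leq q$, and its other factors are bounded. Hence, on the collar,
\begin{equation}\label{eqn:inequality}
|\Delta^{q+1}\kappa|\leq C\sum_{b\leq q}|\Delta^b\kappa|+C\sum_{|\alpha|\leq q}|X^\alpha\kappa| .
\end{equation}

Let $\mathbf f$ be the vector whose components are the functions $X^\alpha\Delta^b\kappa$ with $|\alpha|+b\leq q$. We have
\[
\Delta(X^\alpha\Delta^b\kappa)\in X^\alpha\Delta^{b+1}\kappa+\mathcal D^{|\alpha|+1}\Delta^b\kappa .
\]
The second term is bounded by a multiple of $|\mathbf f|+|X_1\mathbf f|+|X_2\mathbf f|$. The same is true of the first term. If $\alpha\neq0$, it is a component of $X_1\mathbf f$ or $X_2\mathbf f$. If $\alpha=0$ and $b<q$, it is a component of $\mathbf f$. If $b=q$, it is controlled by \eqref{eqn:inequality}.

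In the variable $t=-\log y$ we have $y^2(\partial_x^2+\partial_y^2)=P+\partial_t$. Therefore, for some $t_0>0$,
\begin{equation}\label{eqn:system}
|P\mathbf f|\leq C\bigl(|\mathbf f|+|\mathbf f_t|+e^{-t}|\mathbf f_x|\bigr)\qquad(t\geq t_0).
\end{equation}
Since $\kappa$ vanishes to infinite order at $y=0$, the vector $\mathbf f$ and its derivatives decay faster than every exponential in $t$.

Let $\chi(t)$ be a smooth function equal to $0$ for $t\leq t_0$ and to $1$ for $t\geq t_0+1$. Apply Lemma \ref{lem:Carleman} to the components of $\chi\mathbf f$. For large $\mu$, \eqref{eqn:system} allows the part of the right hand side coming from $t\geq t_0+1$ to be absorbed on the left. This leaves
\[
\int_{t\geq t_0+1}e^{2\mu t}|\mathbf f|^2\,\dee x\,\dee t\leq C\,e^{2\mu(t_0+1)},
\]
with $C$ independent of $\mu$. Letting $\mu\to\infty$, we find that $\mathbf f$, and in particular $\kappa$, vanishes for $t>t_0+1$.

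Finally, \eqref{eqn:PDE} is an elliptic equation of order $2q+6$ for $\log h$, and it depends analytically on the derivatives of $\log h$. Its smooth solutions are real analytic \cite{Morrey1958}. So $\kappa$ is real analytic on the connected set $\Sigma$, and vanishes identically.
\end{proof}

\subsection{Proof of Theorem \ref{thm:revolution}}

Write $\Omega=\{|w|^2<h(z)\}$ as in Lemma \ref{lem:profile}, and assume $\psi=O(\rho^\infty)$. By Proposition \ref{prop:axis}, $\kappa$ vanishes to infinite order at every point of $\partial\Sigma$. By Proposition \ref{prop:continuation}, $\kappa=0$ on $\Sigma$. The theorem now follows from Lemma \ref{lem:spherical}. \qed

\begin{remark}
The proof uses less than $\psi=O(\rho^\infty)$. It suffices that $\psi=0$ on $\partial\Omega$, and that the two functions $\psi(z,0)$ and $\psi_{w_1\bar w_1}(z,0)$ vanish to infinite order along one component of $\partial\Sigma$.
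\end{remark}

\end{document}
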